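# Sharp growth of perturbations of multiple high-order pole solutions for the Gerdjikov–Ivanov equation under the zero/nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast perturbations of the multiple high-order pole solutions of the Gerdjikov–Ivanov equation grow. The tool is a Riemann–Hilbert problem that remains regular when the poles split. Let $n_*$ be the largest pole order. On the zero background, the linearized propagator has $L^2$ norm comparable to $(1+|t|)^{n_*}$. Every nonzero solution of the linearized equation behaves like $|t|^\nu$ for an integer $\nu\in[1-n_*,n_*]$, which we identify from the scattering data. For the nonlinear equation we find the escape time of every small $L^2$ perturbation, up to constant factors. On the nonzero background we obtain the sharp rate $|t|^{n_*}$ in $L^\infty$.

## 1 Introduction

The inverse scattering transform reduces an integrable equation to a Riemann–Hilbert (RH) problem, whose poles correspond to solitons. Poles of higher order already appear in the work of Zakharov and Shabat [1] on the nonlinear Schrödinger (NLS) equation. For that equation a pole of order $n$ describes $n$ solitons of equal amplitude whose distances grow like $\log|t|$ [2, 3].

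There are three classical derivative NLS equations, related by gauge transformations: the Kaup–Newell equation, the Chen–Lee–Liu equation and the Gerdjikov–Ivanov (GI) equation [4]

$$iq_t+q_{xx}-iq^2\bar q_x+\tfrac12|q|^4q=0.\tag{1.1}$$

Zhang and Fan [5] found determinant formulas for the solutions of (1.1) with $N$ poles of arbitrary orders, on the zero background and on the plane wave

$$u=q_0e^{i\varphi},\qquad \varphi=q_0^2x-\tfrac32q_0^4t,\qquad q_0>0.\tag{1.2}$$

Double and triple poles were studied further in [6]. These formulas keep the pole orders fixed. An arbitrarily small change of the initial data can split a multiple pole, so the formulas do not describe the neighbouring solutions.

For derivative NLS equations, stability has been proved for one soliton in $L^2$ [7] and for separated solitons in $H^1$ [8], and soliton resolution is known for generic data [9]. These results concern simple poles. The closest work on multiple poles is that of Koch and Tataru [10] for the NLS equation. They proved that the multisolitons form a smooth manifold, and that a solution starting near it stays near *some* multisoliton solution. That theorem does not say how fast the original solution is left. The classical $\varepsilon^{1/n}$ splitting of an $n$-fold eigenvalue [11] suggests a time scale, but to our knowledge the growth rates have not been established.

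In this article we extend the solutions of [5] to a description of their neighbourhood. Let $Q$ have poles of orders $n_1,\dots,n_N$, and let $n_*=\max n_j$. To first order, a perturbation changes the principal part of the reflection coefficient at the $j$th pole by a rational function with a pole of order $\ell_j\le2n_j$. We show that this change contributes exactly $|t|^{\ell_j-n_j}$. The consequences are as follows.

- On the zero background we solve the linearized equation for all $L^2$ data and find the growth exponent of every solution (Theorem 1).
- A nonlinear $L^2$ perturbation of size $\varepsilon$ stays within $C\varepsilon(1+|t|)^{n_*}$ of $Q$. It escapes at a time comparable to the reciprocal of the displacement of the eigenvalues (Theorem 2).
- On the background (1.2) the same positive exponents govern all Schwartz solutions of the linearized equation. The escape law is proved there only within the reflectionless family (Theorem 3).

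Poles of different orders may have the same velocity. As in [5], the poles lie off the coordinate axes of the $k$-plane.

Several tools are borrowed. Adding solitons to a small solution follows [12, 10], and [10] also uses symmetric functions of the eigenvalues as coordinates. Squared eigenfunctions go back to Kaup [13], the dressing of (1.1) to [14], and the vanishing argument to [15]. Enclosing high-order poles by circles is used in [16]. The main new step is Lemma 1, which reads the pole conditions as orthogonality relations, in the spirit of [17].

Section 2 treats the zero boundary condition and Section 3 the nonzero one. Constants in $\lesssim$ and $\asymp$ may depend on $Q$, and on the solution of the linearized equation when a particular one is under discussion. They never depend on $x$ or $t$.

## 2 Perturbations with zero boundary and high-order poles

### 2.1 Spectral analysis

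#### 2.1.1 Lax pair and symmetries

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $V=V[q]=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}$. Equation (1.1) is the compatibility condition of $\psi_x=X[q]\psi$ and $\psi_t=T[q]\psi$, where

$$X=-ik^2\sigma_3+kV+\tfrac i2|q|^2\sigma_3,\qquad T=2k^2X+ik\sigma_3V_x+\tfrac12[V_x,V]+\tfrac i4|q|^4\sigma_3 .$$

We denote their linearizations at $q$ by $X'_q[v]=kV[v]+i\operatorname{Re}(\bar qv)\sigma_3$ and $T'_q[v]$. A matrix function is called *symmetric* if, like $X$ and $T$, it satisfies

$$A(-k)=\sigma_3A(k)\sigma_3,\qquad A(\bar k)=\sigma_2\overline{A(k)}\sigma_2 .$$

If also $\det A=1$, then $A(k)A(\bar k)^\dagger=I$.

**Proposition 1.** *Let $M=I+M_1k^{-1}+\cdots$ be a symmetric formal series. Suppose that $\tilde X=M_xM^{-1}+MX[u]M^{-1}$ and $\tilde T=M_tM^{-1}+MT[u]M^{-1}$ are polynomials in $k$. Then $\tilde X=X[q]$ and $\tilde T=T[q]$, where $q=u+2i(M_1)_{12}$.*

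*Proof.* The coefficient $M_l$ is diagonal for even $l$ and off-diagonal for odd $l$. With $D=V[q]-V[u]$ we have $M_1=-\frac i2\sigma_3D$. The orders $k^2,k,1$ of $\tilde XM=M_x+MX[u]$ give $\tilde X=X[q]$. The next two orders give, after elimination of $M_3$,

$$M_{2,x}=\tfrac14\big(V[q]D_x-D_xV[u]\big)-\tfrac i8\big(|q|^4-|u|^4\big)\sigma_3 .$$

Insert this into the polynomial part of

$$\tilde T-2k^2\tilde X=(M_t-2k^2M_x)M^{-1}+M\big(T[u]-2k^2X[u]\big)M^{-1}.$$

The result is $T[q]-2k^2X[q]$. ∎

The proof is algebraic, so it also applies modulo $\varepsilon^2$ to objects depending on a real parameter $\varepsilon$.

#### 2.1.2 Eigenfunctions

Fix distinct points $k_1,\dots,k_N$ in the open first quadrant. Choose $r$ so that the closed discs of radius $2r$ about them are disjoint and lie in that quadrant. Put $\Delta_j=\{|k-k_j|<r\}$. Let $\mathcal D$ be the union of the $\Delta_j$ and their reflections in the two axes, and let $\Gamma=\partial\mathcal D$. Matrices given on the $\Delta_j$ are extended to $\mathcal D$ by symmetry.

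On $\Gamma$ we write $A=A_++A_-$, where $A_+$ is holomorphic in $\mathcal D$, and $A_-$ is holomorphic outside $\mathcal D$ and vanishes at infinity. We set

$$\langle A\rangle=\frac1\pi\oint_\Gamma A_{12}\,dk=2i\lim_{k\to\infty}k\,(A_-)_{12}.$$

Let $\theta=\kappa(k)x+\Omega(k)t$. In this section $\kappa=k^2$ and $\Omega=2k^4$. A *frame* for a solution $u$ is a symmetric matrix $m(x,t,k)$, holomorphic near $\overline{\mathcal D}$, such that $\det m=1$ and $me^{-i\theta\sigma_3}$ solves the Lax pair of $u$. For $u=0$ we take $m=I$.

For small $u\in L^2$ and $k$ near $\overline{\Delta_j}$, the first Jost column solves

$$\mu_1=1+\int_{-\infty}^x\!\big(\tfrac i2|u|^2\mu_1+ku\mu_2\big)dy,\qquad \mu_2=-\int_{-\infty}^x\!e^{2ik^2(x-y)}\big(k\bar u\mu_1+\tfrac i2|u|^2\mu_2\big)dy .$$

Since $\operatorname{Im}k^2>0$, this is a contraction in $L^\infty\times(L^2\cap L^\infty)$. Construct the second column from $+\infty$ in the same way, and divide it by the Wronskian. The resulting matrix $m[u]$ is real-analytic in $u$ and satisfies $m[0]=I$. Its diagonal lies in $L^\infty$, and its off-diagonal part $m^{\rm off}$ lies in $L^2\cap L^\infty$. For a small Schwartz solution $u(t)$, the matrix $m[u(t)]$ is the usual Jost matrix and is a frame.

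### 2.2 Riemann–Hilbert problem

The *data* are rational functions $R_j=C_j/P_j$, $j=1,\dots,N$. Here $P_j$ is monic of degree $n_j$ with zeros in $|k-k_j|<r/2$, and $C_j$ is coprime to $P_j$ with $\deg C_j<n_j$. The coefficients of $C_j$ and $P_j$ serve as coordinates. Put

$$\rho_j=R_je^{-2i\theta},\qquad U(\rho)=\begin{pmatrix}1&\rho\\0&1\end{pmatrix}.$$

Given a frame $m$ for $u$, we seek a symmetric rational matrix $M$, with $M(\infty)=I$ and poles only in $\mathcal D$, such that

$$G=Mm\,U(-\rho_j)\quad\text{is holomorphic in }\Delta_j .\tag{2.1}$$

We write $\Phi=Mm=(f,g)$ in columns. Then (2.1) says that $f$ and $g-\rho_jf$ are holomorphic in $\Delta_j$.

**Proposition 2.** *The problem has a unique solution, which depends smoothly on $x,t,R$. It satisfies $\det M=1$ and $\max_\Gamma|M|\le C$, where $C$ depends only on the discs and the $n_j$. The function $q=u+\langle M\rangle$ solves (1.1), and $\Phi e^{-i\theta\sigma_3}$ solves its Lax pair.*

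*Proof.* The principal part of $M$ in $\Delta_j$ must be that of $a_j(m^{-1})_{2\cdot}/P_j$, where $a_j$ is a column polynomial of degree less than $n_j$. Condition (2.1) becomes $a_j\equiv C_je^{-2i\theta}f \pmod{P_j}$. Imposing the reflected conditions with independent unknowns, we obtain a square linear system with smooth coefficients.

A solution of the homogeneous system gives a matrix $M_0$ with $M_0(\infty)=0$ and $M_0=G_0W$ in $\mathcal D$. Here $G_0$ is holomorphic and $W$ is the symmetric extension of $U(\rho_j)m^{-1}$. Thus $M_0(k)M_0(\bar k)^\dagger$ is entire and vanishes at infinity, so it is zero. Taking $k$ real gives $M_0=0$, and then all $a_j$ vanish. The system is therefore uniquely solvable, and uniqueness implies symmetry.

Liouville's theorem gives $\det M=1$, so $M$ is unitary on $\mathbb R$. Multiplied by the $4N$ denominators, $M$ becomes a polynomial of fixed degree that is uniformly bounded on $[0,1]$. This gives the bound on $\Gamma$.

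Finally, $\Phi e^{-i\theta\sigma_3}=Ge^{-i\theta\sigma_3}U(R_j)$ in $\Delta_j$, and $R_j$ is independent of $x,t$. So $\tilde X$ and $\tilde T$ have no poles, and Proposition 1 applies. ∎

We denote the solutions with the background frame by $M_R$ and $q_R$. Fix

$$R^0_j=\frac{C_j^0}{(k-k_j)^{n_j}}=\sum_{l=1}^{n_j}\frac{r_{j,l}}{(k-k_j)^l},\qquad r_{j,n_j}\ne0,\qquad Q=q_{R^0}.$$

For these data (2.1) is the system of Laurent conditions in [5], so $Q$ is the general multiple high-order pole solution.

A variation of the data has the form $\delta R_j=(P_j\,\delta C_j-C_j\,\delta P_j)/P_j^2$. By coprimality, the variations at $R^0$ are exactly the principal parts at $k_j$ of order $\ell_j\le2n_j$. For $\delta R\neq0$ we define

$$\nu(\delta R)=\max\{\ell_j-n_j:\ \delta R_j\ne0\}.$$

If some $\delta P_j$ is nonzero, then $\nu\ge1$.

### 2.3 Single high-order pole estimates

We now estimate the eigenfunctions near one pole in the presence of all the others. Put

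$$\beta_j=2\operatorname{Im}\kappa(k_j),\qquad c_j=-\frac{\operatorname{Im}\Omega(k_j)}{\operatorname{Im}\kappa(k_j)},\qquad \gamma_j=-2i\big(\Omega'(k_j)+c_j\kappa'(k_j)\big).$$

With Section 3 in mind, we use only the following properties of the background unless $u=0$ is specified.

**(H)** The frame $m$, the function $u$ and all derivatives of $u$ are bounded. Moreover $\operatorname{Im}\kappa>0$ on $\overline{\Delta_j}$, and $\gamma_j\ne0$.

For $u=0$ these hold, since $\gamma_j=16k_j\operatorname{Im}k_j^2$.

Let $\tau=\max(|t|,t_0)$ and write $P_j=(k-k_j)^{n_j}+\sum_{i<n_j}p_{j,i}(k-k_j)^i$. We call $(R,t)$ *admissible* if

$$\eta(R,t):=\sum_j\Big(|C_j-C_j^0|+\sum_{i<n_j}|p_{j,i}|\,\tau^{n_j-i}\Big)\le\eta_0 .$$

Here $t_0$ is a large constant and $\eta_0$ a small one. For admissible data the circle $\mathcal C_j=\{|k-k_j|=1/\tau\}$ encloses the zeros of $P_j$. On it we have $|P_j|\asymp\tau^{-n_j}$, and on and inside it $|C_j|\asymp1$. With $\beta=\frac12\min\beta_j$, define

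$$x_{j,p}(t)=c_jt+\frac{2p+1-n_j}{\beta_j}\log\tau,\qquad B(x,t)=\sum_j\sum_{p=0}^{n_j-1}e^{-\beta|x-x_{j,p}(t)|}.$$

The $L^1$ and $L^\infty$ norms of $B(\cdot,t)$ are bounded uniformly in $t$.

The functions $f$ and $P_jg$ are holomorphic in $\Delta_j$, so they are bounded there by Proposition 2. Divide $f$ by $P_j$:

$$f=\hat f+P_jh,\qquad \deg\hat f<n_j .$$

By Hermite's interpolation formula, each component of $h$ and of the coefficients of $\hat f$ is bounded by a constant times the maximum on $\partial\Delta_j$ of the same component of $f$.

**Lemma 1.** *For admissible $(R,t)$ and all $x$,*

$$\tau^{n_j-1}|e^{-2i\theta}|\,|\hat f|^2\lesssim B(x,t)\quad\text{on }\mathcal C_j.\tag{2.2}$$

*Moreover, $|f(k_j)|\gtrsim1$ at $x=x_{j,0}(t)$ when $|t|\ge t_0$.*

*Proof.* Write $n=n_j$, $P=P_j$, $\rho=\rho_j$ and $\xi=x-c_jt$.

*Central region: $|t|\ge t_0$ and $|\xi|\le|t|^{1/2}$.* Put $k=k_j+\mu/t$ and $\alpha=t^{n-1}e^{-2i\theta(k_j)}$. For $|\mu|\le1$,

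$$-2i\big(\theta(k)-\theta(k_j)\big)=\gamma_j\mu+O(|t|^{-1/2}).\tag{2.3}$$

Define $H_i$ by $\frac1{2\pi i}\oint_{\mathcal C_j}\rho\,\mu^i\,dk=\alpha H_i$. With the convention $1/l!=0$ for $l<0$,

$$H_i=C_j^0(k_j)\frac{\gamma_j^{\,n-1-i}}{(n-1-i)!}+O(\eta_0+t_0^{-1/2}).$$

Multiplying the $i$th row of the matrix $\big(1/(n-1-i-l)!\big)$ by $(n-1-i)!$ turns its $l$th column into a monic polynomial of degree $l$ in $n-1-i$. Vandermonde's formula therefore gives

$$\Big|\det\Big(\frac1{(n-1-i-l)!}\Big)_{0\le i,l<p}\Big|=\prod_{i<p}\frac{i!}{(n-1-i)!}\ne0,\qquad 1\le p\le n.$$

We choose $\eta_0$ and $t_0$ so that all leading blocks of $(H_{i+l})_{0\le i,l<n}$ have uniformly bounded inverses.

Write $\hat f=\sum_{i<n}b_i\mu^i$, so that $|b_i|\lesssim|t|^{-i}$. Since $\rho\hat f-g$ is holomorphic in $\Delta_j$,

$$\sum_iH_{i+l}b_i=\frac{t^l}{2\pi i\,\alpha}\oint_{\partial\Delta_j}g\,(k-k_j)^l\,dk=O\big(|t|^l/|\alpha|\big).$$

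For $0\le p\le n$, solve the first $p$ of these equations for $b_0,\dots,b_{p-1}$. This gives

$$\max_i|b_i|\lesssim|t|^{-p}+|t|^{p-1}/|\alpha|,$$

where the first term is absent if $p=n$ and the second is absent if $p=0$. Since $|\alpha|=|t|^{n-1}e^{\beta_j\xi}$, the left side of (2.2) is at most a constant times

$$|\alpha||t|^{-2p}+|t|^{2p-2}/|\alpha|=e^{\beta_j(x-x_{j,p})}+e^{-\beta_j(x-x_{j,p-1})},$$

with the same omissions. Choose $p$ with $x_{j,p-1}\le x\le x_{j,p}$. Take $p=0$ to the left of all these points and $p=n$ to the right of them. This proves (2.2) in the central region.

*Remaining region.* On $\mathcal C_j$ we have $2\operatorname{Im}\theta=\beta_j\xi+O(1+|\xi|/\tau)$. For $\xi\le0$ we use $|\hat f|\lesssim1$. For $\xi\ge0$ we use $f\equiv C_j^{-1}e^{2i\theta}Pg\pmod P$, and Hermite's formula on $\mathcal C_j$ gives $|\hat f|\lesssim\max_{\mathcal C_j}|e^{2i\theta}|$. In both cases, for large $t_0$, the left side of (2.2) is $O(\tau^{n-1}e^{-3\beta_j|\xi|/4})$. This is $O(B)$, because either $|\xi|>\tau^{1/2}$ or $\tau=t_0$.

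*Lower bound.* At $x=x_{j,0}$ we have $|\alpha|=1$, so $\oint_{\mathcal C_j}|\rho||dk|\lesssim1$. Hence the principal part $\rho_-$ of $\rho$ is bounded on $\partial\Delta_j$. The matrix $\Phi U(-\rho_-)$ is then holomorphic and bounded in $\Delta_j$. It has determinant one and first column $f$, so $|f(k_j)|\gtrsim1$. ∎

### 2.4 Multiple high-order pole estimates

Vary the data with the frame fixed, and put $Z=\delta M\,M^{-1}$. Then $Z(\infty)=0$ and $\delta q=\langle Z\rangle$. With $f^\perp=(-f_2,f_1)$, condition (2.1) gives

$$Z=\delta G\,G^{-1}+\delta\rho_j\,ff^\perp\quad\text{in }\Delta_j .\tag{2.4}$$

So $Z$ is the sum of the principal parts of $\delta\rho_jff^\perp$ and their reflections.

The functions $P_j^2\delta\rho_j$ and $P_j\delta\rho_j\hat f+\delta P_j\,g$ are holomorphic in $\Delta_j$. Therefore $\delta\rho_jff^\perp$ has the same principal part as

$$\delta\rho_j\,\hat f\hat f^\perp-\delta P_j\,(gh^\perp+hg^\perp).\tag{2.5}$$

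Put $\|\delta R\|_\tau=\sum_j\tau^{-n_j}\max_{\mathcal C_j}|\delta R_j|$. We compute the principal part of the first term in (2.5) by a Cauchy integral over $\mathcal C_j$, and that of the second over $|k-k_j|=3r/4$. Lemma 1 then gives, for admissible data,

$$\max_\Gamma|Z|\lesssim\|\delta R\|_\tau B+|\delta P| .\tag{2.6}$$

When $u=0$ the last term can be localized. The variation $\delta R=iR$ has $\delta P=0$ and $\delta M=\frac i2[\sigma_3,M]$, so (2.6) bounds $M^{\rm off}$ by $CB$. The off-diagonal entries of $gh^\perp+hg^\perp$ are $2g_1h_1$ and $-2g_2h_2$, and both $g_1$ and $h_2$ are controlled by $M^{\rm off}$. Hence

$$\max_\Gamma|M^{\rm off}|\lesssim B,\qquad \max_\Gamma|Z^{\rm off}|+|\delta q|\lesssim(\|\delta R\|_\tau+|\delta P|)B\qquad(u=0).\tag{2.7}$$

For lower bounds we use the equation

$$Y_x=-i\kappa[\sigma_3,Y]+K,\qquad k\in\partial\Delta_j.\tag{2.8}$$

Integrate $Y_{12}$ from the right and the other entries from the left. Since $\operatorname{Im}\kappa>0$, this gives, for $x_-\le x_*\le x_+$,

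$$|Y(x_*)|\lesssim|Y(x_-)|+|Y(x_+)|+\int_{x_-}^{x_+}|K|\,dx .\tag{2.9}$$

Because $\int B\,dx\lesssim1$, for every $L\ge1$ we can choose $x_\pm$ with $|x_\pm-x_*|\le L$ and $B(x_\pm,t)\lesssim1/L$.

In the next two propositions, $\|\cdot\|$ is the $L^\infty$ norm. When $u=0$ it may also be taken to be the $L^2$ norm.

**Proposition 3.** *For a variation $\delta R\ne0$ at $R^0$, we have $\|\delta q(t)\|\asymp|t|^{\nu(\delta R)}$ as $|t|\to\infty$.*

*Proof.* Let $\nu=\nu(\delta R)$. We have $\|\delta R\|_\tau\asymp|t|^\nu$ and $|\delta P|\lesssim|t|^{\nu-1}$. The upper bound follows from (2.6) and (2.7).

Choose $j$ with $\ell_j-n_j=\nu$, and let $a\neq0$ be the leading coefficient of $\delta R_j$. At $x_*=x_{j,0}(t)$, formulas (2.3) and (2.4) give

$$\frac1{2\pi i}\oint_{\partial\Delta_j}Z\,dk=\alpha t^{\nu}\Big(\frac{a\gamma_j^{\ell_j-1}}{(\ell_j-1)!}f(k_j)f(k_j)^\perp+O(|t|^{-1/2})\Big).$$

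Here $|\alpha|=1$, so Lemma 1 gives $\max_{\partial\Delta_j}|Z(x_*)|\gtrsim|t|^\nu$.

The matrix $Y=\Phi^{-1}Z\Phi$ has size comparable to $Z$. It solves (2.8) with $K=\Phi^{-1}X'_Q[\delta q]\Phi=O(|\delta q|)$. By (2.6) and (2.9),

$$|t|^\nu\lesssim|t|^\nu\big(L^{-1}+|t|^{-1}\big)+\int_{x_*-L}^{x_*+L}|\delta q|\,dx .$$

Fix $L$ large and let $|t|\to\infty$. ∎

For nearby data $R$, let $d$ be the largest distance from a zero of some $P_j$ to the corresponding $k_j$. Then $d\lesssim|R-R^0|^{1/n_*}$.

**Proposition 4.** *There are $\zeta_0,c>0$ such that the following hold when $e=|R-R^0|$ is small.*

*(a) If $d|t|\le\zeta_0$, then $(R,t)$ is admissible and $\|q_R(t)-Q(t)\|\lesssim e+\min\{d|t|,\,e|t|^{n_*}\}$.*

*(b) If $d>0$, then $\|q_R(t)-Q(t)\|\ge c$ for some $t\in(0,\zeta_0/d]$.*

*Proof.* (a) We have $|p_{j,i}|\lesssim\min\{e,d^{n_j-i}\}$, so $\eta\lesssim e+\min\{d|t|,e|t|^{n_*}\}$. For small $\zeta_0$ the whole segment from $R^0$ to $R$ is admissible. Integrating (2.6) and (2.7) along it proves (a). It also gives

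$$\max_\Gamma|\Phi-\Phi^0|\lesssim\eta\,(B+\tau^{-1}),\tag{2.10}$$

where the superscript $0$ refers to $R^0$.

(b) Let $d$ be attained at the $j$th pole, and write the zeros of $P_j$ as $k_j+d\omega_i$ with $\max|\omega_i|=1$. Take $t=\zeta/d$ with $\zeta_0/2\le\zeta\le\zeta_0$, and let $x_*=x_{j,0}(t)$. Then $t^{n_j}P_j=\prod_i(\mu-\zeta\omega_i)$. As $e\to0$ we have $t\to\infty$, and uniformly in $\zeta$ and $\omega$,

$$H_0-H_0^0=C_j^0(k_j)\sum_{l\ge1}\frac{s_l(\omega)\,\gamma_j^{\,n_j-1+l}}{(n_j-1+l)!}\,\zeta^l+o(1).$$

Here $s_l$ is the complete homogeneous symmetric polynomial of degree $l$. Since $\omega\ne0$, the numbers $s_1,\dots,s_{n_j}$ do not all vanish. The series is thus a nonzero entire function of $\zeta$, depending continuously on $\omega$ in a compact set. So we can choose $\zeta$ with $|H_0-H_0^0|\ge c_0$, where $c_0>0$ is independent of $R$.

At $x_*$, both sets of data satisfy

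$$\frac1{2\pi i}\oint_{\partial\Delta_j}g\,dk=\alpha\big(H_0f(k_j)+O(t^{-1})\big).$$

Also $|f(k_j)|\gtrsim1$ and $|f(k_j)-f^0(k_j)|\le\max_{\partial\Delta_j}|\Phi-\Phi^0|$. Subtracting the two identities gives $\max_{\partial\Delta_j}|\Phi-\Phi^0|\gtrsim c_0$ at $x_*$.

Now $Y=(\Phi^0)^{-1}\Phi-I$ solves (2.8) with $K=O(|q_R-Q|)$. Apply (2.9) and (2.10) with a large fixed $L$. ∎

### 2.5 Solutions of the linearized equation

#### 2.5.1 Decomposition

The linearization of (1.1) at $Q$ is

$$iv_t+v_{xx}-iQ^2\bar v_x-2iQ\bar Q_xv+\tfrac32|Q|^4v+|Q|^2Q^2\bar v=0 .\tag{2.11}$$

All derivatives of $Q$ are bounded, by Proposition 2 and repeated use of the Lax equations. The identity $\int Q^2\bar v\bar v_x=-\frac12\int(Q^2)_x\bar v^2$ removes the loss of a derivative in the energy estimates. Thus (2.11) is well posed in $L^2$ and in the Schwartz class. Let $S(t)$ be its real-linear propagator.

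For a Schwartz solution $v$, put $K=\Phi^{-1}X'_Q[v]\Phi$, with $\Phi$ taken at $R^0$. The unique bounded solution of (2.8) that vanishes at $-\infty$ is

$$\begin{gathered}Y_{11}=-Y_{22}=\int_{-\infty}^xK_{11}\,dx',\qquad Y_{21}=\int_{-\infty}^xe^{2i\kappa(x-x')}K_{21}\,dx',\\ Y_{12}=-\int_x^\infty e^{-2i\kappa(x-x')}K_{12}\,dx'.\end{gathered}\tag{2.12}$$

**Proposition 5.** *Assume (H). The function $w=v-\langle mYm^{-1}\rangle$ solves the linearization of (1.1) at $u$. There is a variation $\delta R$, independent of $x$ and $t$, such that*

$$v=\delta q+w-\langle\Phi y\Phi^{-1}\rangle .\tag{2.13}$$

*Here $y$ is the bounded solution of (2.8) with source $m^{-1}X'_u[w]m$ that vanishes at $-\infty$.*

*Proof.* By the linearized compatibility condition, $Y_t+i\Omega[\sigma_3,Y]-\Phi^{-1}T'_Q[v]\Phi$ solves the homogeneous equation (2.8). It is bounded and vanishes at $-\infty$, so it is zero. Hence $\Phi(I+\varepsilon Y)e^{-i\theta\sigma_3}$ solves the Lax pair of $Q+\varepsilon v$ modulo $\varepsilon^2$.

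Put $\hat Y=mYm^{-1}$. Modulo $\varepsilon^2$,

$$\Phi(I+\varepsilon Y)=M^\varepsilon m^\varepsilon,\qquad M^\varepsilon=M(I+\varepsilon\hat Y_-),\qquad m^\varepsilon=(I+\varepsilon\hat Y_+)m .$$

The logarithmic $x$- and $t$-derivatives of $m^\varepsilon e^{-i\theta\sigma_3}$ are holomorphic in $\mathcal D$. Expressed through $M^\varepsilon$, they continue holomorphically outside $\mathcal D$ with polynomial growth, so they are polynomials. By Proposition 1 applied to $(M^\varepsilon)^{-1}$, they equal $X[u+\varepsilon w]$ and $T[u+\varepsilon w]$. This proves the assertion about $w$ and shows that $y=m^{-1}\hat Y_+m$.

Next, $K_{21}=f^\perp X'_Q[v]f$, $K_{11}=-g^\perp X'_Q[v]f$ and $K_{12}=-g^\perp X'_Q[v]g$. So $Y_{21}$, $P_jY_{11}$ and $P_j^2Y_{12}$ are holomorphic in $\Delta_j$. Consider

$$A=e^{i\theta\sigma_3}U(\rho_j)YU(-\rho_j)e^{-i\theta\sigma_3}.$$

We have $A_x=e^{i\theta\sigma_3}G^{-1}X'_Q[v]Ge^{-i\theta\sigma_3}$, and the same formula with $T'_Q$ holds for $A_t$. Both are holomorphic in $\Delta_j$, so the principal part of $A$ is independent of $x$ and $t$.

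The entry $A_{21}$ is holomorphic. The entry $A_{11}=Y_{11}+\rho_jY_{21}$ tends to zero on $\partial\Delta_j$ as $x\to-\infty$, so its principal part vanishes. The remaining entry

$$A_{12}=e^{2i\theta}\big(Y_{12}-2\rho_jY_{11}-\rho_j^2Y_{21}\big)\tag{2.14}$$

has a pole of order at most $2n_j$. We define $\delta R_j$ to be its principal part.

Then $\Phi Y\Phi^{-1}-\delta\rho_jff^\perp$ is holomorphic in $\Delta_j$, so $(\Phi Y\Phi^{-1})_-=Z$ by (2.4). Applying $\langle\cdot\rangle$ to $\Phi Y\Phi^{-1}=M\hat Y_-M^{-1}+\Phi y\Phi^{-1}$ gives (2.13). ∎

For the rest of Section 2 the background is zero. Then $iw_t+w_{xx}=0$, and $y$ is off-diagonal, with entries given by convolutions of $w$ or $\bar w$ with decaying exponentials. Write $\mathcal L_tw=w-\langle MyM^{-1}\rangle$. We have $|K|\lesssim|v|$, and (2.7) gives $|K_{11}|\lesssim B|v|$. Young's inequality and (2.14) therefore give

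$$\|\mathcal L_tw\|_2\lesssim\|w\|_2,\qquad \|w(t)\|_2\lesssim\|v(t)\|_2,\qquad |\delta R|\lesssim\|v(0)\|_2,\tag{2.15}$$

with constants independent of $v$. By density, (2.13) and (2.15) hold for all $L^2$ solutions.

#### 2.5.2 Adding radiation

Let $\mathcal A$ be the space of matrix functions on $\mathbb R\times\Gamma$ whose Fourier coefficients $A_l(x)$ on each circle satisfy

$$\sum_l\big(\|A_l\|_\infty+\|A_l^{\rm off}\|_2\big)<\infty .$$

This is a Banach algebra. The projections $A\mapsto A_\pm$ are bounded on it, and $\langle\cdot\rangle$ maps it boundedly into $L^2$.

The rational matrices $M_R^{\pm1}$ have fixed degree and poles away from $\Gamma$. By Proposition 2 and (2.7), they are bounded in $\mathcal A$ uniformly for admissible $(R,t)$. For fixed $t$ the map $R\mapsto M_R\in\mathcal A$ is $C^1$. Indeed, the second term of (2.5) is continuous in $R$ uniformly in $x$, because $M_R$ is Lipschitz in $R$ by (2.6). The first term and all off-diagonal entries are continuous in $(x,R)$ and dominated by $B$.

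For small $u\in L^2$ we have $\|M_Rm[u]M_R^{-1}-I\|_{\mathcal A}\lesssim\|u\|_2$. The implicit function theorem gives a unique factorization near the identity,

$$M_R\,m[u]\,M_R^{-1}=E_{\rm out}^{-1}E_{\rm in},$$

where $E_{\rm in}$ is holomorphic in $\mathcal D$, and $E_{\rm out}$ is holomorphic outside with $E_{\rm out}(\infty)=I$. Then $E_{\rm out}M_R$ solves (2.1) with the frame $m[u]$. The map $F(u,R,t)=u+\langle E_{\rm out}M_R\rangle$ is $C^1$ in $(u,R)$, and

$$\|F(u,R,t)-q_R(t)\|_2\lesssim\|u\|_2\tag{2.16}$$

uniformly for admissible $(R,t)$.

**Lemma 2.** *The differential of $F(\cdot,\cdot,0)$ at $(0,R^0)$ is $(w,\delta R)\mapsto\mathcal L_0w+\delta q(0)$. It is an isomorphism onto $L^2$.*

*Proof.* The variation of $m[u]$ is $y$, and that of $E_{\rm out}$ is $-(MyM^{-1})_-$. This gives the formula. Surjectivity follows from (2.13).

Let $v$ be the image of $(w,\delta R)$. For Schwartz $w$, the matrix $\Phi^{-1}\delta\Phi=M^{-1}\delta M+y$ is bounded, vanishes at $-\infty$, and solves (2.8) with source $M^{-1}X'_Q[v]M$. It is therefore the matrix $Y$ of (2.12), and $w=v-\langle Y\rangle$. The last identity extends to $w\in L^2$ by density.

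If $v=0$, it follows that $w=0$ and $\delta q(0)=0$. Since $\delta q$ solves (2.11), it vanishes for all $t$. Proposition 3 then gives $\delta R=0$. ∎

**Theorem 1.** *Let $Q$ be a solution on the zero background with poles of orders $n_1,\dots,n_N$. The $L^2$ solutions of (2.11) are exactly*

$$v(t)=\delta q(t)+\mathcal L_t\,e^{it\partial_x^2}w_0,$$

*where $w_0\in L^2$ and $\delta R$ are arbitrary and uniquely determined by $v$. Moreover:*

*(i) $\|S(t)\|_{L^2\to L^2}\asymp(1+|t|)^{n_*}$ for all $t$.*

*(ii) If $v\neq0$, then $\|v(t)\|_2\asymp|t|^{\nu(v)}$ as $|t|\to\infty$. Here $\nu(v)$ is the largest of the numbers $\ell_j-n_j$ with $\delta R_j\neq0$, together with $0$ if $w_0\ne0$. Every integer in $[1-n_*,n_*]$ occurs.*

*(iii) For an integer $l\geq0$, the solutions that are $O(|t|^l)$ form a closed subspace of real codimension $2\sum_j\max(n_j-l,0)$. For $l<0$ they form a subspace of real dimension $2\sum_j\max(n_j+l,0)$.*

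*Proof.* The representation follows from Proposition 5 and Lemma 2.

If $w_0=0$, then (ii) is Proposition 3. If $\nu(v)\ge1$, the term $\delta q$ dominates the bounded second term. In the remaining case both terms are bounded, and (2.15) gives $\|v(t)\|_2\gtrsim\|w_0\|_2>0$.

The upper bound in (i) follows from (2.7) and (2.15). The lower bound follows from (ii) for large $|t|$, and from the energy estimate for bounded $t$. Part (iii) counts the Laurent coefficients of the $\delta R_j$. ∎

For example, a single double pole has a two-dimensional space of solutions decaying like $|t|^{-1}$. The bounded solutions have codimension four, and a generic solution grows like $t^2$.

### 2.6 Solutions of the nonlinear equation

We use the theorem of Harrop-Griffiths, Killip, Ntekoume and Vişan [18, Theorem 1.1]. It states that the Schwartz flow of $ip_t+p_{xx}+i(|p|^2p)_x=0$ extends to a jointly continuous map $\mathbb R\times L^2\to L^2$. The gauge transformation $q=p\exp\big(i\int_{-\infty}^x|p|^2\big)$ transfers this statement to (1.1). The flow conserves the $L^2$ norm.

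If $u(t)$ is a small Schwartz solution, then $F(u(t),R,t)$ solves (1.1) by Proposition 2 for as long as $(R,t)$ is admissible. It is again a Schwartz solution. To see this, note that the Neumann series for the factorization bounds $E_{\rm out}^{\rm off}$ pointwise in $x$ by the rapidly decaying off-diagonal parts of $M_R$ and $m[u]$. All $x$-derivatives are bounded by the Lax equation, so they decay rapidly by interpolation. By uniqueness and density, for every small $u(0)\in L^2$,

$$q(t)=F(u(t),R,t)\tag{2.17}$$

is the solution with initial value $F(u(0),R,0)$ on the admissible time interval.

By Lemma 2 and the inverse function theorem, every $q(0)$ at a small distance $\varepsilon$ from $Q(0)$ has this form, with

$$\|u(0)\|_2+|R-R^0|\asymp\varepsilon .$$

For $k\in\Delta_j$, the solutions $fe^{-i\theta}$ and $P_jge^{i\theta}$ of the spectral problem decay at $-\infty$ and $+\infty$ respectively. Their Wronskian is $P_j$. So the zeros of $P_j$ are the eigenvalues of $q(0)$ in $\Delta_j$, and $d$ is the largest displacement of these eigenvalues.

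**Theorem 2.** *There are $\varepsilon_0,c_*>0$ with the following property. Let $q$ solve (1.1) with $\varepsilon=\|q(0)-Q(0)\|_2\le\varepsilon_0$. Then $d\lesssim\varepsilon^{1/n_*}$, and*

$$\|q(t)-Q(t)\|_2\lesssim\varepsilon+\min\{d|t|,\ \varepsilon|t|^{n_*}\}\qquad(t\in\mathbb R).\tag{2.18}$$

*The escape time $t_*=\inf\{t>0:\|q(t)-Q(t)\|_2\ge c_*\}$ satisfies $t_*\asymp1/d$, with $t_*=\infty$ when $d=0$. The constants depend only on $Q$.*

*For $v(0)$ in the open dense set where $\nu(v)=n_*$, the data $Q(0)+\epsilon v(0)$ have $t_*\asymp\epsilon^{-1/n_*}$ as $\epsilon\downarrow0$, with constants depending on $v$.*

*Proof.* For $d|t|\le\zeta_0$, formulas (2.16) and (2.17) and the conservation of $\|u(t)\|_2$ give $\|q(t)-q_R(t)\|_2\lesssim\varepsilon$. Proposition 4(a) then gives (2.18). For $d|t|>\zeta_0$, the left side of (2.18) is bounded by conservation. The right side is bounded below, because $d^{n_*}\lesssim\varepsilon$.

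Take $c_*=c/2$, with $c$ from Proposition 4(b). That proposition gives $t_*\le\zeta_0/d$, and (2.18) gives $t_*\gtrsim1/d$.

If $\nu(v)=n_*$, then $\delta P_j(k_j)\neq0$ for some $j$ with $n_j=n_*$. The product of the $n_*$ displacements at this pole has modulus $|P_j(k_j)|\asymp\epsilon$. Hence $d\asymp\epsilon^{1/n_*}$. ∎

## 3 Perturbations with nonzero boundary and high-order poles

### 3.1 Uniformization variable and eigenfunctions

Let $u$ be the plane wave (1.2). For $k$ in the first quadrant, take the principal root $\lambda=\sqrt{k^2+q_0^2}$ and put

$$z=k+\lambda,\qquad\kappa=k\lambda,\qquad\Omega=(2k^2-q_0^2)\kappa .$$

The substitution $\psi=e^{i\varphi\sigma_3/2}\chi$ turns the Lax pair into $\chi_x=X_0\chi$ and $\chi_t=(2k^2-q_0^2)X_0\chi$, where $X_0=-ik^2\sigma_3+kV[q_0]$. Diagonalizing $X_0$ gives the bounded frame

$$m=\Big(1+\frac{q_0^2}{z^2}\Big)^{-1/2}e^{i\varphi\sigma_3/2}\Big(I-\frac{iq_0}{z}\sigma_1\Big).$$

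The points $z_j$ and $q_0^2/\bar z_j$ of [5] correspond to $k_j$ and $-\bar k_j$. Thus (2.1) with this frame gives the high-order pole solutions on the nonzero background, with all symmetry relations between the Laurent coefficients imposed.

**Proposition 6.** *This background satisfies (H). For every complex number $w$, the matrix $m^{-1}X'_u[w]m$ is off-diagonal.*

*Proof.* Both $k$ and $\lambda$ lie in the open first quadrant, so $\operatorname{Im}\kappa>0$. Put $s=k^2+q_0^2/2$. Then $\operatorname{Im}s>0$, $\kappa^2=s^2-q_0^4/4$ and $\kappa'(k)=2ks/\kappa\ne0$. Moreover,

$$\frac{d\Omega}{d\kappa}=4s-\frac{q_0^4}{2s}-2q_0^2$$

has positive imaginary part. Since $c_j$ is real, $\gamma_j=-2i\kappa'(d\Omega/d\kappa+c_j)\ne0$.

Finally, $m\sigma_3m^{-1}=\frac i\kappa(-ik^2\sigma_3+kV[u])$, and

$$\operatorname{tr}\big((-ik^2\sigma_3+kV[u])X'_u[w]\big)=2k^2\operatorname{Re}(\bar uw)-2k^2\operatorname{Re}(\bar uw)=0 .$$

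Since $X'_u[w]$ is traceless, the diagonal of $m^{-1}X'_u[w]m$ vanishes. ∎

### 3.2 Multiple high-order pole solutions

Propositions 3, 4 and 5 now apply. Let $v$ be a Schwartz solution of (2.11). By Proposition 6, the matrix $y$ in (2.13) is off-diagonal and $\|y\|_\infty\lesssim\|w\|_\infty$.

By (2.12), the function $\vartheta=w/u$ is bounded and $\vartheta_x$ is Schwartz. The linearization of (1.1) at $u$ reads

$$i\vartheta_t+\vartheta_{xx}+2iq_0^2\vartheta_x-iq_0^2\bar\vartheta_x=0 .$$

This equation conserves $\|\vartheta_x\|_2$ and $\|\vartheta_{xx}\|_2$, so $\|\vartheta_t\|_2$ is bounded and $\|\vartheta(t)-\vartheta(0)\|_2\lesssim|t|$. The inequality $\|\phi\|_\infty^2\le2\|\phi\|_2\|\phi_x\|_2$ gives $\|w(t)\|_\infty\lesssim(1+|t|)^{1/2}$. Therefore

$$\|v(t)-\delta q(t)\|_\infty\lesssim(1+|t|)^{1/2}.\tag{3.1}$$

At $k=k_j$ we have $P_jg=C_j^0e^{-2i\theta}f$. Inserting this into (2.12) and (2.14) shows that the coefficient of $(k-k_j)^{-2n_j}$ in $\delta R_j$ is

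$$C_j^0(k_j)^2\int_{\mathbb R}e^{-2i\theta}f^\perp X'_Q[v]f\,dx\,\Big|_{k=k_j}.\tag{3.2}$$

The coefficient of $\bar v$ in $f^\perp X'_Q[v]f$ is $-iQf_1f_2-kf_1^2$. As $x\to-\infty$ we have $M\to I$, and this coefficient is asymptotic to $-\lambda m_{11}^2\neq0$. So (3.2) is a nonzero continuous functional of $v(0)$.

**Theorem 3.** *Let $Q$ be a solution on the background (1.2) with poles of orders $n_1,\dots,n_N$.*

*(i) Let $v$ be a Schwartz solution of (2.11), and let $\delta R$ be as in Proposition 5. If $\delta R\ne0$ and $\nu(\delta R)\ge1$, then $\|v(t)\|_\infty\asymp|t|^{\nu(\delta R)}$ as $|t|\to\infty$. Otherwise $\|v(t)\|_\infty=O(|t|^{1/2})$. The largest exponent $n_*$ occurs for an open dense set of Schwartz data.*

*(ii) For every integer $\nu\in[1-n_*,n_*]$, equation (2.11) has a solution $\delta q$ with $\|\delta q(t)\|_\infty\asymp|t|^\nu$ as $|t|\to\infty$.*

*(iii) There is $c_*>0$ such that, for $R$ near $R^0$, the first positive time at which $\|q_R(t)-Q(t)\|_\infty$ reaches $c_*$ is comparable to $1/d$. In particular, there are solutions initially within $O(\varepsilon)$ of $Q$ in $L^\infty$ that escape at a time comparable to $\varepsilon^{-1/n_*}$.*

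*Proof.* Part (i) follows from Proposition 3, (3.1) and (3.2). Part (ii) is Proposition 3. Part (iii) follows from Proposition 4; for its last assertion, take $P_j=(k-k_j)^{n_*}-\varepsilon$ at a pole of largest order. ∎

The solutions in (iii) may have a slightly different phase from $Q$ at $x=+\infty$. We have not proved an analogue of (2.18) for general nonlinear perturbations on the nonzero background.
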